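# Clustered Planarity with Linear Saturators by Gluing Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Clustered Planarity with Linear Saturators, the $n$ vertices of a graph are partitioned into clusters, and each cluster must be joined up into a path without losing planarity. Da Lozzo, Ganian, Gupta, Mohar, Ordyniak and Zehavi solved this problem in time $8^{n+O(\sqrt n\log n)}$ when the embedding is free. When it is prescribed, they obtained time $2^{O(n)}$, and time $2^{O(\sqrt n\log n)}$ for connected graphs. We give a short, self-contained proof of all three bounds. One algorithm suffices: it starts from triangles and repeatedly glues two triangulated discs along a path. It runs in time $4^n\cdot 2^{O(\sqrt n\log n)}$ for a free embedding, and in time $4^c\cdot 2^{O(\sqrt n\log n)}$ for a prescribed embedding of a graph with $c$ components.

## 1 Introduction

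A drawing of a network is often expected to show how the vertices are grouped as well as how they are connected. The usual model is a *c-graph* $(G,\mathcal V)$, which consists of a graph $G$ and a partition $\mathcal V=\{V_1,\dots,V_k\}$ of its vertices into *clusters*. Clustered planarity [10] asks for a planar drawing in which the clusters occupy disjoint discs, with no edge crossing the boundary of a disc twice. Fulek and Tóth [11] proved that this can be tested in polynomial time, and Bläsius, Fink and Rutter [5] gave a faster test.

When the clusters are independent sets, the question amounts to adding a spanning tree to every cluster while keeping the graph planar. Requiring the trees to be paths gives Clustered Planarity with Linear Saturators (CPLS), called CPLSF when the embedding of $G$ is prescribed. Angelini et al. [2] introduced the problem in their work on intersection-link representations and proved it NP-complete.

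Da Lozzo et al. [7] obtained the exact algorithms quoted in the abstract, and we know of no other proof of their bounds. They guess a balanced separating curve in an unknown solution and describe how the cluster paths meet it by a matching and two vertex sets. They enforce this description with a 3-connected gadget, recurse on both sides, and prove that the two answers can be cleaned up and combined. The fixed-embedding case uses a second gadget and a procedure for enumerating curves. Their paper also contains kernelization and hardness results, which we do not revisit.

**Our Contribution.** We reprove both of their exact-algorithm theorems, for the same generalized problems, in which some path edges are already present.

**(1)** In Section 3.1 we solve the variable-embedding problem in time $4^n\cdot2^{O(\sqrt n\log n)}$, which improves the base from $8$ to $4$.

**(2)** In Section 3.2 we show that the same algorithm solves the fixed-embedding problem in time $4^c\cdot2^{O(\sqrt n\log n)}$, where $c$ is the number of components of $G$. The cases $c\le n$ and $c=1$ give the two bounds of [7].

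The proof needs no gadgets, no matchings and no separator theorem. It relies only on two textbook facts about plane graphs and the shoelace formula for the area of a polygon. Unlike the branching algorithms of [7], ours stores a table, which can be exponentially large.

**Further Related Work.** Two ideas come from [7]: cutting an unknown solution along short curves, and observing that a connected embedded graph can be cut in few ways. Dynamic programming over discs is familiar from sphere-cut decompositions [9], which Ganian et al. [12] applied to two-page book embeddings. Indexing a table by vertex subsets goes back to Bellman and to Held and Karp [13]. Marx and Miltzow [15] express global properties of geometric graphs through local labels on a triangulation, as we do for the cluster paths.

Our Lemma 2 adapts the argument of Alon, Seymour and Thomas [1] for planar separators, with a discrete form of Besicovitch's area inequality [4] in place of Menger's theorem. Riemannian discs are cut in a similar way in [3, 14], and related discrete area bounds appear in [6]. What is new here is the combination of these ideas into a direct algorithm for CPLS and CPLSF.

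## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. All graphs are simple. The length of a path or cycle is its number of edges, and $d_X$ denotes distance in a graph $X$.

**Plane Graphs and Discs.** As in [7], an *embedding* specifies the *rotation* of each vertex, that is, the clockwise cyclic order of its neighbors in a planar drawing. We use two standard facts about a plane graph with $m\ge3$ vertices [8, Section 4.2]. First, it has fewer than $3m$ edges and fewer than $2m$ faces. Second, edges can be added to the drawing so that every face, including the outer one, is bounded by a 3-cycle.

A *disc* is a plane graph $D$ whose outer face is bounded by a cycle $\partial D$ and whose inner faces, called its *triangles*, are bounded by 3-cycles. We direct the *boundary* $\partial D$ clockwise. Vertices not on it are *interior*.

A *cross-cut* is a path that joins two distinct boundary vertices and has no other vertex, and no edge, on $\partial D$. A *chord* is a cross-cut of length one. Every cross-cut splits $D$ into two discs, each with fewer triangles than $D$.

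**Linear Saturators.** Let $(G,\mathcal V)$ be a c-graph in which every $G[V_i]$ is a disjoint union of paths, and suppose that some vertices are *marked*. A *linear saturation* is a planar graph $H$ obtained from $G$ by adding edges inside clusters, none incident to a marked vertex, so that every $H[V_i]$ is a path. We keep the problem names of [7].

▶ **CPLS-Completion\*:** Decide whether a linear saturation exists.

▶ **CPLSF-Completion:** Given also an embedding $\mathcal E$ of $G$, decide whether some linear saturation has an embedding that restricts to $\mathcal E$.

CPLS and CPLSF are the special cases with independent clusters and no marks. We allow marks in both problems, although [7] uses them only in the first.

## 3 Exact Algorithms

Throughout, $V=V(G)$, $n=|V|$ and $r=\lceil\sqrt n\,\rceil$. We may assume that $n\ge3$. A disc is *short* if its boundary has length at most $4r$.

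**Proof Ideas.** We look for a triangulation that contains a solution, with each vertex labeled by its position on its cluster path. The requirement that a cluster forms a single path then becomes local: each vertex needs a neighbor at the previous position and one at the next.

Any triangulation can be assembled from its triangles by gluing short discs, two at a time. The algorithm tries all such gluings, but keeps only one disc for each combination of vertex set and boundary data. Since it stores actual plane graphs, planarity is automatic and a solution can be recognized by inspection.

### 3.1 The Variable-Embedding Case

This subsection establishes the following.

**Theorem 1.** *CPLS-Completion\* can be solved in time $4^n\cdot2^{O(\sqrt n\log n)}$.*

**Main Definitions and Lemmas.** The first lemma says that short discs can always be split. The two parts need not be of similar size.

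**Lemma 2.** *Every short disc $D$ with at most $n$ vertices and more than one triangle has a cross-cut that splits it into two short discs.*

*Proof.* Let $C=\partial D$. If some cross-cut with ends $u,v$ has length at most $d_C(u,v)$, then neither part has a longer boundary than $D$, and we are done. So assume that there is no such cross-cut. Then $C$ has no chord. Moreover, $d_D(u,v)=d_C(u,v)$ for all $u,v\in V(C)$, because every path from $u$ to $v$ is a concatenation of cross-cuts and edges of $C$.

Suppose that $C$ has length $\ell<4r$, and let $uvw$ be the triangle at an edge $uv$ of $C$. If $w$ were on $C$, the absence of chords would force $C=uvw$, and $D$ would have only one triangle. So $uwv$ is a cross-cut. Its two parts have boundaries of lengths $3$ and $\ell+1\le4r$.

It remains to exclude the case $C=c_0c_1\dots c_{4r-1}$. Map the vertices of $D$ to $\mathbb Z^2$ by
$$\varphi(v)=\bigl(d_D(v,c_0),\,d_D(v,c_r)\bigr).$$
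Since distances between boundary vertices can be measured along $C$, the image of $C$ runs once around the square with corners $(0,r)$, $(r,0)$, $(2r,r)$, $(r,2r)$. This square has area $2r^2$.

Give each directed edge $uv$ the weight $\frac12\det(\varphi(u),\varphi(v))$. By the shoelace formula, the weights along a directed cycle add up to the signed area of its image. Direct all triangles clockwise and add their weights. Edges not on $C$ cancel, so the total has absolute value $2r^2$.

On the other hand, each coordinate of $\varphi$ changes by at most $1$ along an edge. So the image of a triangle lies in a unit square and has area at most $\frac12$. Hence $D$ has at least $4r^2\ge4n$ triangles, although it has fewer than $2n$ faces. This is a contradiction. ∎

Next we define the objects that the algorithm stores.

**Definition 3 (Patch).** A *patch* is a disc $D$ with $V(D)\subseteq V$, together with a *position* $p(v)\in[|V_i|]$ for every $i$ and every $v\in V(D)\cap V_i$. An edge $uv$ of $D$ is a *link* if

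- $u$ and $v$ lie in the same cluster and $|p(u)-p(v)|=1$, and
- $uv\in E(G)$, or both $u$ and $v$ are unmarked.

We require every edge of $D$ that belongs to some $G[V_i]$ to be a link.

Positions are allowed to repeat, and a patch may have edges that are neither links nor edges of $G$.

**Definition 4 (View).** The *view* of a vertex $v\in V_i$ in a patch $D$ is the triple $(p(v),L_D(v),A_D(v))$, where
$$L_D(v)=\{p(u): uv\text{ is a link of }D\},\qquad A_D(v)=\{u: uv\in E(G)\cap E(D)\}.$$
The vertex $v$ is *satisfied* if $L_D(v)=\{p(v)-1,p(v)+1\}\cap[|V_i|]$ and $A_D(v)$ contains all neighbors of $v$ in $G$. The patch is *complete* if $V(D)=V$ and all its vertices are satisfied.

Whether a given vertex is satisfied depends only on its view.

**Lemma 5.** *If there is a complete patch, then there is a linear saturation. If there is a linear saturation, then there is a complete patch whose boundary has length $3$.*

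*Proof.* Let $D$ be complete, so that $G\subseteq D$. From any vertex of $V_i$ we can follow links down to position $1$ and up to position $|V_i|$. This gives a path on $|V_i|$ vertices with distinct positions, so it visits all of $V_i$. Thus $p$ is injective on $V_i$, and the links in $V_i$ are exactly the edges of this path. They include every edge of $G[V_i]$, and those outside $E(G)$ avoid marked vertices. Hence $G$ together with the links is a linear saturation. It is planar because it is a subgraph of $D$.

Conversely, take a planar drawing of a linear saturation, number each cluster along its path, and add edges until every face is bounded by a 3-cycle. All edges of the cluster paths are links, so the result is a complete patch. ∎

Two patches $D_1,D_2$ *fit* if their intersection, as abstract graphs, is a path $P$ with at least one edge such that

- $P$ lies on both boundaries, which traverse it in opposite directions, and
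- the two patches give the same positions to the vertices of $P$.

In that case, gluing them along $P$, without reflecting either one, yields a patch $D_1\oplus D_2$. Its graph is $D_1\cup D_2$, its triangles are those of $D_1$ and $D_2$, and its boundary consists of their boundary edges outside $P$. Conversely, a cross-cut splits a patch $D$ into two patches that fit, and $D=D_1\oplus D_2$.

**Definition 6 (Validity and Signature).** A patch $D$ is *valid* if it is short and all its interior vertices are satisfied. Its *signature* consists of

1. the vertex set $V(D)$,
2. the directed cycle $\partial D$ and its chords, and
3. the views of the boundary vertices.

The next lemma justifies keeping only one patch per signature.

**Lemma 7.** *Let $D=D_1\oplus D_2$ be valid. For $j=1,2$, let $D_j'$ be a valid patch with the same signature as $D_j$. Then $D_1'$ and $D_2'$ fit, and $D'=D_1'\oplus D_2'$ is valid and has the same signature as $D$.*

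*Proof.* Let $P=D_1\cap D_2$. By item 1, the common vertices of $D_1'$ and $D_2'$ are those of $P$. They lie on both boundaries, so the signatures record their positions and all edges between them. Hence $D_1'$ and $D_2'$ fit along $P$, and $D'$ has the same vertex set and boundary as $D$. An edge between two boundary vertices of $D$ or $D'$ joins two boundary vertices of a part that contains it. So, by item 2, $D$ and $D'$ also have the same chords.

A vertex interior to some $D_j'$ gains no edges in the gluing and remains satisfied. Any other vertex $v$ lies on the boundary of each part that contains it, so it has the same view in $D_j'$ as in $D_j$. Gluing keeps $p(v)$ and takes the unions of the sets $L(v)$ and of the sets $A(v)$. Therefore $v$ has the same view in $D'$ as in $D$. If $v$ is interior to $D'$, this shows that it is satisfied. If $v$ is on the boundary, it gives item 3. ∎

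**The Algorithm and Its Correctness.** The algorithm maintains a list of valid patches with distinct signatures.

> **Algorithm 1.**
> 1. Start with the list of all valid patches that consist of one triangle.
> 2. While some pair $D_1,D_2$ of listed patches has not been examined, examine it. If they fit, and $D_1\oplus D_2$ is valid and has a signature not yet in the list, append $D_1\oplus D_2$.
> 3. Accept if and only if the list contains a complete patch.

**Lemma 8.** *Algorithm 1 accepts if and only if a linear saturation exists.*

*Proof.* If it accepts, a linear saturation exists by Lemma 5.

Conversely, Lemma 5 provides a complete patch $T$ with a boundary of length $3$. For a cycle $C$ of $T$, let $T_C$ be the patch formed by everything on or inside $C$. An interior vertex of $T_C$ retains all its edges from $T$ and is therefore satisfied. So $T_C$ is valid whenever it is short.

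We claim that the signature of every short $T_C$ occurs in the final list, and we use induction on the number of triangles. A single triangle is listed in Step 1. Otherwise, Lemma 2 gives $T_C=T_{C_1}\oplus T_{C_2}$, where both parts are short and have fewer triangles. By induction, the list contains patches with their signatures. Step 2 examines this pair, and by Lemma 7 the signature of $T_C$ is in the list afterwards.

In particular, some listed patch has the signature of $T$. Its vertex set is $V$. Its interior vertices are satisfied because it is valid, and its boundary vertices are satisfied because they have the same views as in $T$. So it is complete. ∎

**Running Time Analysis.** Let $N$ be the number of signatures of valid patches. A patch is stored through its rotations, boundary and positions, and we keep the signatures in a balanced search tree. Step 1 takes polynomial time, and so does examining one pair. Algorithm 1 therefore runs in time $(N+1)^2\cdot n^{O(1)}$.

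**Lemma 9.** $N\le2^n\cdot2^{O(\sqrt n\log n)}$.

*Proof.* There are at most $2^n$ choices for $V(D)$. The boundary and its chords form a planar graph with at most $4r$ vertices and fewer than $12r$ edges, so there are $n^{O(r)}$ choices for item 2. For each boundary vertex $v$, there are at most $4n$ choices for $p(v)$ and $L_D(v)$ together.

The sets $A_D(v)$ are then determined. Indeed, interior vertices are satisfied, so a neighbor $u$ of $v$ in $G$ belongs to $A_D(v)$ exactly when $u$ is interior or $uv$ is recorded in item 2. Finally, $n^{O(r)}=2^{O(\sqrt n\log n)}$. ∎

Theorem 1 follows from Lemmas 8 and 9.

### 3.2 The Fixed-Embedding Case

With a prescribed embedding, the boundary data determine most of the vertex set, and the algorithm becomes faster.

**Theorem 10.** *CPLSF-Completion can be solved in time $4^c\cdot2^{O(\sqrt n\log n)}$, where $c$ is the number of components of $G$. In particular, it can be solved in time $2^{O(n)}$, and in time $2^{O(\sqrt n\log n)}$ if $G$ is connected.*

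We run Algorithm 1 with two changes to the definitions.

- **(F1)** The set $A_D(v)$ is ordered clockwise around $v$ in $D$. It is a cyclic sequence if $v$ is interior, and a linear sequence starting from the outer face otherwise. For $v$ to be satisfied, this sequence, read cyclically, must equal the rotation of $v$ in $\mathcal E$.
- **(F2)** In a valid patch, the sequence $A_D(v)$ of every boundary vertex $v$ must be an *interval*, that is, a possibly empty run of consecutive entries of the rotation of $v$ in $\mathcal E$.

**Lemma 11.** *With these changes, Algorithm 1 solves CPLSF-Completion.*

*Proof.* We go through the three lemmas affected by the changes.

Lemma 5 holds for saturations that respect $\mathcal E$. By (F1), a complete patch induces $\mathcal E$ on $G$. Conversely, adding edges to a drawing does not change the embedding it induces on $G$.

In Lemma 7, for $v\in V(P)$, the union of the two sets $A(v)$ becomes the concatenation of two sequences. A neighbor of $v$ along $P$ that occurs in both is written only once. If $v$ is an end of $P$, the boundary cycles determine which sequence comes first. Otherwise the result is cyclic. So the view of $v$ after gluing is still determined by the two signatures, and the proof applies as before. The patch $D'$ satisfies (F2) because its boundary views are those of $D$.

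In Lemma 8, we need only check that $T_C$ satisfies (F2). The edges of $T_C$ at a vertex $v$ of $C$ are consecutive around $v$ in $T$. Hence those that belong to $G$ are consecutive around $v$ in $\mathcal E$. ∎

**Lemma 12.** *With these changes, $N\le2^c\cdot2^{O(\sqrt n\log n)}$.*

*Proof.* An interval is specified by its first entry and its length. So, counting as in Lemma 9, there are $n^{O(r)}$ choices for items 2 and 3 together. Fix one such choice, and let $B$ be the set of boundary vertices. It remains to count the possible interiors $I=V(D)\setminus B$.

The vertices of $I$ are satisfied, so all their neighbors in $G$ lie in $I\cup B$. Thus $I$ is a union of components of $G-B$. Suppose that such a component $K$ contains a vertex $u$ adjacent in $G$ to some $v\in B$. Then $K\subseteq I$ if and only if $u$ occurs in $A_D(v)$, which is already fixed. Every other component of $G-B$ is a component of $G$. This leaves at most $2^c$ choices for $I$. ∎

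The running time is again $(N+1)^2\cdot n^{O(1)}$, so Lemmas 11 and 12 prove Theorem 10.

**Remark 13 (Prescribed Faces).** For a disconnected graph, rotations do not specify the relative positions of the components. Theorem 10 remains true if these are prescribed too, by a drawing $\Gamma$ on the sphere. Label each triangle of a patch with a face of $\Gamma$, subject to two rules:

- **(a)** A triangle on one side of an edge of $G$ gets the face of $\Gamma$ on that side. A triangle at an isolated vertex of $G$ gets the face surrounding that vertex.
- **(b)** Two triangles that share an edge outside $E(G)$ get the same label.

Patches now fit only if (b) also holds across $P$. Add to the signature the label at each boundary edge. This multiplies $N$ by $n^{O(r)}$ and preserves Lemma 7. Call a patch complete only if, in addition, its boundary has length $3$ and its outer face can be labeled according to the same rules. This extra condition depends only on the signature, and every triangulated solution meets it.

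Conversely, consider the drawing of $G$ in a complete patch. By (b), the label is constant on each of its faces. By (a), edge sides and isolated vertices that share a face in this drawing also share a face in $\Gamma$. The two drawings have equally many faces by Euler's formula, so their faces coincide, as required.

## 4 Conclusions

The exact algorithms of [7] follow from one lemma on splitting a disc, one lemma on exchanging its parts, and a count of signatures.

The base in Theorem 1 can be lowered to $3$ by examining fewer pairs. Patches that fit have disjoint interiors. There are $3^n$ ordered pairs of disjoint subsets of $V$, and each subset is the interior of only $2^{O(\sqrt n\log n)}$ listed patches. So it suffices to group the list by interiors.

In both cases, the only factor beyond $2^{O(\sqrt n\log n)}$ comes from remembering which vertices lie inside a disc. It would be interesting to know how far this factor can be reduced for variable embeddings and for embedded graphs with many components.
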